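\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\SHIFT}{\mathsf{S}}
\newcommand{\infSub}[1]{[#1]^{\infty}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\SA}{\sigma(\mathbf{\Sigma}^1_1)}

\begin{document}

\title{Finite versus infinite: when the shift is sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kechris, Solecki and Todor\v{c}evi\'c asked whether a graph $\G_f$ generated by a Borel function has infinite Borel chromatic number only when the shift graph $\G_\SHIFT$ maps into it. Pequignot gave a negative answer. We show that the answer is positive for Ramsey measurable colorings: under Martin's axiom, either $\G_f$ has a Ramsey measurable $3$-coloring or it contains a continuous copy of $\G_\SHIFT$. This rests on a theorem of ZFC. If $\G_f$ contains no such copy, then every Borel map from $\infSub{\omega}$ to its vertices sends some cube $\infSub{Y}$ into a Borel union of components on which $\G_f$ has a Borel $3$-coloring.
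\end{abstract}

Throughout, $X$ is a Polish space and $f:X\to X$ is Borel. The graph $\G_f$ generated by $f$ has vertex set $X$, and its edges are the pairs $\{y,f(y)\}$ with $f(y)\neq y$. A \emph{homomorphism} between graphs is a map sending edges to edges, and a \emph{$k$-coloring} is a homomorphism to the complete graph on $\{0,\dots,k-1\}$. The graph $\G_f$ always has a Borel coloring with countably many colors, and if finitely many colors suffice then three do \cite[Proposition 4.5 and Theorem 5.1]{KST}.

The basic graph for which three colors do not suffice lives on the space $\infSub{\omega}$ of infinite subsets of $\omega$, with its usual Polish topology. It is the \emph{shift graph} $\G_\SHIFT$, generated by $\SHIFT(Y)=Y\setminus\{\min Y\}$. By the Galvin--Prikry theorem \cite{GP}, a Borel map from $\infSub{\omega}$ to a finite set is constant on some \emph{cube} $\infSub{Y}$, and every cube contains an edge. An \emph{embedding} of $\G_\SHIFT$ into $\G_f$ will mean a continuous injection $h:\infSub{\omega}\to X$ with $h\circ\SHIFT=f\circ h$. Such a map identifies $\G_\SHIFT$ with an induced subgraph of $\G_f$.

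Kechris, Solecki and Todor\v{c}evi\'c \cite[Problem 8.1]{KST} proposed that this example explains all the others, in the sense that $\G_f$ either has a finite Borel coloring or receives a continuous homomorphism from $\G_\SHIFT$. Pequignot \cite{Peq} refuted this by a complexity argument. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} then proved that finite Borel colorability is $\mathbf{\Sigma}^1_2$-complete, even for closed subgraphs of $\G_\SHIFT$, so that no other simple basis can work either. Further results on the problem are in \cite{CM,DPT15,Das}, and colorings from projective classes are studied in \cite{RS}.

These negative results turn on the exact definability of the coloring. They do not say whether the shift graph accounts for every obstruction that comes from a regularity property. Measure and category give no obstruction at all: Miller \cite{Mil} showed that, if the null ideal has additivity $2^{\aleph_0}$, every $\G_f$ has universally measurable and globally Baire $3$-colorings. The property that matters for $\G_\SHIFT$ is the Ramsey property.

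For a finite set $s$ and an infinite set $Y$ lying above $s$, call
\[
[s,Y]=\{Z\in\infSub{\omega}\mid s\subseteq Z\subseteq s\cup Y\}
\]
a \emph{basic set}. A set $C\subseteq\infSub{\omega}$ is \emph{completely Ramsey} if for every $[s,Y]$ there is an infinite $Y'\subseteq Y$ such that $[s,Y']$ is included in $C$ or disjoint from $C$. It is \emph{Ramsey null} if the second case can always be arranged. We say that $A\subseteq X$ is \emph{Ramsey measurable} if $\varphi^{-1}(A)$ is completely Ramsey for every Borel $\varphi:\infSub{\omega}\to X$, and that a coloring is Ramsey measurable if its classes are. These sets form a $\sigma$-algebra containing the analytic sets. The argument above shows that $\G_\SHIFT$ has no finite Ramsey measurable coloring.

We prove that for these colorings the proposed dichotomy is true, even with an embedding in place of a homomorphism.

\begin{theorem}\label{thmDichotomy}
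Assume that every union of fewer than $2^{\aleph_0}$ Ramsey null sets is Ramsey null. Then for every Borel function $f$ on a Polish space, exactly one of the following holds:
\begin{enumerate}
\item $\G_f$ has a Ramsey measurable $3$-coloring;
\item there is an embedding of $\G_\SHIFT$ into $\G_f$.
\end{enumerate}
In the second case $\G_f$ has no finite Ramsey measurable coloring.
\end{theorem}

The hypothesis follows from Martin's axiom, and so from the continuum hypothesis \cite{Sil,Ple}. As in Miller's theorem, it serves only to glue Borel colorings together. The substance lies in the next result, which needs no extra axiom. Call $B\subseteq X$ \emph{invariant} if $f^{-1}(B)=B$, that is, if $B$ is a union of connected components of $\G_f$. Call $B$ \emph{tame} if it is Borel and invariant and the restriction of $\G_f$ to $B$ has a Borel $3$-coloring.

\begin{theorem}\label{thmLocal}
For every Borel function $f$ on a Polish space $X$, the following are equivalent:
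\begin{enumerate}
\item there is a Borel homomorphism from $\G_\SHIFT$ to $\G_f$; \label{loc1}
\item there is an embedding of $\G_\SHIFT$ into $\G_f$; \label{loc2}
\item there is a Borel map $\varphi:\infSub{\omega}\to X$ that sends no cube into a tame set. \label{loc3}
\end{enumerate}
\end{theorem}

The point is that the map $\varphi$ in (\ref{loc3}) is not required to respect the shift in any way. Thus the counterexamples of \cite{Peq,TV} have infinite Borel chromatic number for a reason that no Borel parametrization by $\infSub{\omega}$ can detect. Passing from a Borel homomorphism to a continuous one, without injectivity, is the argument of \cite[Lemma 3]{Peq}; see also the canonical forms in \cite{DPT06}.

Two special cases are worth recording. For an irreflexive relation $P$ on $\omega$, let $\vec P$ be the closed set of those $Y\in\infSub{\omega}$ in which each element is $P$-related to the next. A relation $R$ on $\omega$ is a \emph{better-binary-relation} if every continuous $F:\infSub{\omega}\to\omega$ satisfies $F(Y)\mathrel{R}F(\SHIFT(Y))$ for some $Y$. For quasi-orders this is the notion of better-quasi-order.

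\begin{scholium}\label{scholium}
\begin{enumerate}
\item If $f:\infSub{\omega}\to\infSub{\omega}$ is Borel and $f(Y)\subsetneq Y$ for all $Y$, then $\G_\SHIFT$ embeds into $\G_f$. \label{sch1}
\item Under the hypothesis of Theorem~\ref{thmDichotomy}, the complement of an irreflexive relation $P$ on $\omega$ is a better-binary-relation if and only if the restriction of $\G_\SHIFT$ to $\vec P$ has a Ramsey measurable $3$-coloring. \label{sch2}
\end{enumerate}
\end{scholium}

Part (\ref{sch1}) is related to the observation in \cite{PeqSurvey} that the shift can be replaced, in the definition of better-quasi-orders, by composition with a fixed nontrivial increasing injection.

To prove Theorem~\ref{thmLocal} we use $\varphi$ only to find a single point whose forward orbit is very homogeneous. We then rebuild the shift graph from finite trees of preimages of that orbit, by a doubling construction modelled on the proof of the $\G_0$ dichotomy \cite{KST}. Three lemmas prepare this.

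For $y\in X$ we write $y_n=f^n(y)$. Countable unions of tame sets are tame, and so are invariant Borel subsets of tame sets. The points whose orbit reaches a fixed point form a tame set: color them by the parity of the time this takes. For $A\subseteq X$, let $\Osc(A)$ be the set of $y$ such that $y_n\in A$ for infinitely many $n$ and $y_n\notin A$ for infinitely many $n$. The first part of the next lemma is known \cite[Theorem 2.1]{Mil}.

\begin{lemma}\label{lemOsc}
If $A\subseteq X$ is Borel, then $\Osc(A)$ is tame. If $e:X\to\omega$ is Borel, $e(y_n)\to\infty$, and $y$ lies in neither $\Osc(\{e<e\circ f\})$ nor $\Osc(\{e\text{ is even}\})$, then $e(y_{n+1})\geq e(y_n)+2$ for all large $n$.
\end{lemma}
\begin{proof}
The set $\Osc(A)$ is Borel and invariant. For $y$ in it, let $d(y)$ be the least $n$ with $y_n\in A$ and $y_{n+1}\notin A$. If $d(y)=0$ then $d(f(y))>0$, and otherwise $d(f(y))=d(y)-1$. So we obtain a coloring by giving $y$ the color $2$ when $d(y)=0$, and the parity of $d(y)$ otherwise.

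For the second statement, $e(y_n)<e(y_{n+1})$ holds for infinitely many $n$, hence for all large $n$. Moreover the parity of $e(y_n)$ is eventually constant.
\end{proof}

Let $u,v:X\to\omega$. We say that $u$ \emph{climbs at} $y$ if $u(y_n)<u(y_{n+1})$ for all large $n$. We say that $u$ \emph{precedes $v$ at} $y$ if $u(y_{n+1})\leq v(y_n)$ for all large $n$. Outside a tame set, this relation has minimal elements among the climbing functions.

\begin{lemma}\label{lemDescent}
Let $\U$ be a countable set of Borel maps from $X$ to $\omega$. Let $B$ be the set of $y\in X$ such that some member of $\U$ climbs at $y$, and every member of $\U$ that climbs at $y$ is preceded at $y$ by a member of $\U$ that climbs at $y$. Then $B$ is tame.
\end{lemma}
\begin{proof}
Climbing and preceding are invariant Borel conditions on $y$, so $B$ is invariant and Borel. Fix an enumeration of $\U$. For $y\in B$, let $u^y_0$ be the first member that climbs at $y$, and let $u^y_{j+1}$ be the first member that climbs at $y$ and precedes $u^y_j$ at $y$. These choices are the same for $y$ and $f(y)$. Hence the maps $v_j(y)=u^y_j(y)$ are Borel on $B$, and at every point of $B$ the map $v_j$ climbs and $v_{j+1}$ precedes $v_j$.

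For $y\in B$, let $e(y)$ be the least $j$ such that one of the inequalities
\begin{equation}\label{eqDescent}
v_j(y_n)<v_j(y_{n+1}),\qquad v_{j+1}(y_{n+1})\leq v_j(y_n)
\end{equation}
fails for some $n$. There is such a $j$, since otherwise $v_{j+1}(y)<v_{j+1}(y_1)\leq v_j(y)$ for all $j$. Put $e=0$ outside $B$. For each $j$ the inequalities \eqref{eqDescent} hold for all large $n$, so $e(y_n)\to\infty$ for every $y\in B$.

By Lemma~\ref{lemOsc} it is enough to show that no $y\in B$ has $e(y_{n+1})\geq e(y_n)+2$ for all large $n$. Suppose $y$ does. Replacing $y$ by a later point of its orbit, we may assume that $e(y_n)>2n$ for all $n$. From $j<e(y_j)$ we get $v_{j+1}(y_{j+1})\leq v_j(y_j)$, and therefore $v_j(y_j)\leq v_0(y)$ for all $j$. From $2k<e(y_k)$ we get that $v_{2k}$ is strictly increasing along $y_k,y_{k+1},\dots$, and therefore $v_{2k}(y_{2k})\geq k$. These two bounds are incompatible when $k>v_0(y)$.
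\end{proof}

We come to the construction of the embedding. A \emph{model} will mean a countable elementary submodel of $H_\theta$, for a sufficiently large regular $\theta$, that contains $X$ and $f$. We write $\SA$ for the $\sigma$-algebra generated by the analytic sets. Given $t:X\to\omega$, put
\[
X^t=\{y\in X\mid t(y_0)<t(y_1)<t(y_2)<\cdots\},\qquad \tau(y)=\{t(y_n)\mid n\in\omega\},
\]
so that $\tau$ maps $X^t$ to $\infSub{\omega}$.

\begin{lemma}\label{lemEmbed}
Let $M$ be a model, let $x\in X$, and let $t\in M$ be a Borel map from $X$ to $\omega$ that climbs at $x$. Suppose that every $\SA$-measurable $u:X\to\omega$ in $M$ has the following two properties:
\begin{enumerate}
\item[(i)] either $u(x_n)$ is eventually constant, or $u(x_{n+1})>t(x_n)$ for all large $n$;
\item[(ii)] there is a continuous $b:\infSub{\omega}\to\omega$ in $M$ with $u(x_n)\leq b(\tau(x_n))$ for all large $n$.
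\end{enumerate}
Then there is an embedding of $\G_\SHIFT$ into $\G_f$.
\end{lemma}
\begin{proof}
By refining the topology inside $M$, we may suppose that $X$ is a closed subset of $\omega^\omega$ and that $f$ and $t$ are continuous \cite[7.8 and Section 13]{Kec}. This changes neither the Borel nor the analytic sets, and a map into $X$ that is continuous for the finer topology is continuous for the original one. Since $t(x_n)\to\infty$, property (i) for characteristic functions shows that every analytic set in $M$ contains either finitely many or all but finitely many of the points $x_n$.

For a finite set $K\subseteq\omega$, a \emph{$K$-configuration} is a map $w$ from the subsets of $K$ to $X$ such that
\[
f(w(a))=w(a\setminus\{\min a\})\quad\text{and}\quad t(w(a))=\min a
\]
for all nonempty $a\subseteq K$. Its \emph{root} is $w(\emptyset)$. The $K$-configurations form a closed subset of a finite power of $X$. Call a set $\C$ of $K$-configurations \emph{large} if it is Borel, belongs to $M$, and all but finitely many $x_n$ are roots of members of $\C$. The roots of a Borel set of configurations form an analytic set. Consequently, if a large set is split into finitely many Borel pieces in $M$, then one of the pieces is large.

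If $k$ lies above $K$, a $(K\cup\{k\})$-configuration $w$ gives two $K$-configurations,
\[
w^-(a)=w(a)\quad\text{and}\quad w^+(a)=w(a\cup\{k\}).
\]
Conversely, two $K$-configurations $w',w''$ are of the form $w^-,w^+$ as soon as $f(w''(\emptyset))=w'(\emptyset)$ and $t(w''(\emptyset))=k$. Let $\C*k$ be the set of $w$ with $w^-\in\C$ and $w^+\in\C$.

\medskip\noindent\emph{Claim 1. If $\C$ is a large set of $K$-configurations, then $\C*k$ is large for some $k$ above $K$.}

\smallskip
The argument resembles Puritz's criterion for tensor products of ultrafilters \cite{Pur}. For $k\in\omega$ consider the analytic set
\[
A_k=\{f(w(\emptyset))\mid w\in\C\text{ and }t(w(\emptyset))=k\}.
\]
Let $u(y)$ be the least $k$ such that exactly one of $y$ and $f(y)$ belongs to $A_k$, and let $u(y)=t(y)$ if there is no such $k$. The map $u$ is $\SA$-measurable and belongs to $M$. Each $A_k$ separates $x_n$ from $x_{n+1}$ for only finitely many $n$, and $t(x_n)\to\infty$, so $u(x_n)$ is not eventually constant. By (i) we can choose $m$ such that $k=t(x_m)$ lies above $K$, the point $x_m$ is the root of a member of $\C$, and
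\[
u(x_{n+1})>t(x_n)\geq k\qquad\text{for all }n\geq m.
\]
Then $x_{m+1}\in A_k$, and $A_k$ does not separate $x_{n+1}$ from $x_{n+2}$ for any $n\geq m$. Hence $x_n\in A_k$ for all $n>m$. Every $x_n$ that lies in $A_k$ and is the root of a member of $\C$ is the root of a member of $\C*k$. This proves the claim.

\medskip\noindent\emph{Claim 2. If $\C$ is a large set of $K$-configurations and $n\geq1$, then there are a large $\C'\subseteq\C$ and a continuous $b:\infSub{\omega}\to\omega$ such that, for all $a\subseteq K$ and $i<n$,
\begin{enumerate}
\item[(a)] every $w\in\C'$ satisfies $w(\emptyset)\in X^t$ and $w(a)(i)\leq b(\tau(w(\emptyset)))$;
\item[(b)] if the map $w\mapsto w(a)(i)$ is bounded on $\C'$, then it is constant on $\C'$.
\end{enumerate}}

Put $N(w)=\max\{w(a)(i)\mid a\subseteq K,\ i<n\}$. Let $u(y)$ be the least value of $N$ on the members of $\C$ with root $y$, and let $u(y)=0$ if there are none. The map $u$ is $\SA$-measurable and belongs to $M$. Let $b\in M$ be given by (ii). The members of $\C$ that satisfy $w(\emptyset)\in X^t$ and $N(w)\leq b(\tau(w(\emptyset)))$ form a large set, for which (a) holds. If one of the finitely many maps $w\mapsto w(a)(i)$ is bounded but not constant on this set, pass to a large piece on which it is constant. After finitely many repetitions we obtain (b). This proves the claim.

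\medskip
Start from $K_0=\emptyset$ and the set $\C_0$ of all $\emptyset$-configurations, and apply the two claims alternately. We get numbers $k_0<k_1<\cdots$, large sets $\C_n$ of $K_n$-configurations, where $K_n=\{k_0,\dots,k_{n-1}\}$, and continuous maps $b_n$ for $n\geq1$. They satisfy $\C_{n+1}\subseteq\C_n*k_n$, and for $n\geq1$ the pair $(\C_n,b_n)$ satisfies (a) and (b) for all $a\subseteq K_n$ and $i<n$. Put $L=\bigcup_nK_n$, and for $Y\in\infSub{L}$ put
\[
H_n(Y)=\{w(Y\cap K_n)\mid w\in\C_n\}.
\]
These are nonempty subsets of $X$. They decrease with $n$, because $w(Y\cap K_{n+1})$ equals $w^+(Y\cap K_n)$ or $w^-(Y\cap K_n)$ according to whether or not $k_n\in Y$.

We check that, for each $i$, all the points of some $H_{m}(Y)$ have the same $i$th coordinate. Fix $n>i$. By continuity of $b_n$ there is $m>n$ such that $b_n$ is constant on the infinite sets having
\[
c=Y\cap(K_m\setminus K_n)
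\]
as an initial segment. Let $w\in\C_m$. Applying $m-n$ of the operations $w\mapsto w^{\pm}$, we see that the $K_n$-configuration $a\mapsto w(a\cup c)$ belongs to $\C_n$. Its root $w(c)$ therefore lies in $X^t$, and $\tau(w(c))$ begins with $c$ by the definition of a configuration. So (a) for $\C_n$ gives
\[
w(Y\cap K_m)(i)\leq b_n(\tau(w(c)))=b_n(Y\setminus K_n).
\]
This bound does not depend on $w$. By (b) for $\C_m$, the value $w(Y\cap K_m)(i)$ does not depend on $w$ either.

Now pick any $w_n\in\C_n$ for each $n$. For every $Y\in\infSub{L}$, the points $w_n(Y\cap K_n)$ converge to a point $h(Y)$, which lies in $X$ because $X$ is closed. With $i$ and $m$ as above, $h(Y')(i)=h(Y)(i)$ whenever $Y'\cap K_m=Y\cap K_m$, so $h$ is continuous. As soon as $\min Y\in K_n$ we have
\[
f(w_n(Y\cap K_n))=w_n(\SHIFT(Y)\cap K_n)\quad\text{and}\quad t(w_n(Y\cap K_n))=\min Y.
\]
In the limit, $f(h(Y))=h(\SHIFT(Y))$ and $t(h(Y))=\min Y$. It follows that $\tau(h(Y))=Y$, so $h$ is injective. Identifying $L$ with $\omega$ by its increasing enumeration turns $h$ into the required embedding.
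\end{proof}

To find a point $x$ as in Lemma~\ref{lemEmbed} we use three standard facts.
\begin{enumerate}
\item[(R1)] Every set in $\SA$ is completely Ramsey. A set is completely Ramsey as soon as every basic set contains a basic set that is included in it or disjoint from it. See \cite{GP,Sil,Ell} and \cite[Sections 19 and 29]{Kec}.
\item[(R2)] If $(C_k)_{k\in\omega}$ are completely Ramsey, then every basic set contains a basic set $[s,Y]$ with the following property: for $m\in Y$ and $k\leq m$, whether $Z\in[s,Y]$ belongs to $C_k$ depends only on $Z\cap[0,m]$. In particular each $C_k$ is relatively clopen in $[s,Y]$. This is the usual fusion. Choose the elements of $Y$ one at a time, and after choosing $m$ thin out the remaining ones so as to decide $C_k$ for all $k\leq m$ and all possible values of $Z\cap[0,m]$.
\item[(R3)] Call a family of basic sets \emph{dense} if every basic set contains one of its members. Call $Z\in\infSub{\omega}$ \emph{generic} over a model $M$ if, for every dense family $D\in M$, it belongs to some member of $D\cap M$. For every model $M$ there is a cube all of whose elements are generic over $M$. This is due to Mathias \cite{Mat}; see also \cite[Chapter 26]{Jec}.
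\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmLocal}]
Clearly (\ref{loc2}) implies (\ref{loc1}). If a Borel homomorphism sent a cube into a tame set, then the restriction of $\G_\SHIFT$ to that cube would have a Borel $3$-coloring, contrary to the Galvin--Prikry theorem. So (\ref{loc1}) implies (\ref{loc3}).

Assume (\ref{loc3}), and take a model $M$ containing $\varphi$. Let $B^*$ be the union of the following sets:
\begin{itemize}
\item the set of points whose orbit reaches a fixed point;
\item the sets $\Osc(A)$ for Borel $A\in M$;
\item the set given by Lemma~\ref{lemDescent} for the family $\U$ of all Borel maps from $X$ to $\omega$ that belong to $M$.
\end{itemize}
This is a countable union of tame sets, so it is tame. By (R3) and (\ref{loc3}) there is a set $Z=\{z_0<z_1<\cdots\}$, generic over $M$, such that $x=\varphi(Z)$ is not in $B^*$. We show that Lemma~\ref{lemEmbed} applies to $x$.

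Every Borel set in $M$ contains either finitely many or all but finitely many of the $x_n$. Apply this to $\{u<u\circ f\}$ and $\{u=u\circ f\}$ for $u\in\U$. Since $u(x_n)$ cannot decrease forever, either it is eventually constant or $u$ climbs at $x$. By elementarity, $\U$ contains a coloring of $\G_f$. As no $x_n$ is fixed by $f$, this coloring climbs at $x$. Since $x$ avoids the set of Lemma~\ref{lemDescent}, there is a $t\in\U$ that climbs at $x$ and is not preceded at $x$ by any member of $\U$ that climbs at $x$. Write $t_n=t(x_n)$.

\medskip\noindent\emph{Property (i).} Let $u\in M$ be $\SA$-measurable, and put $G_n=u\circ f^n\circ\varphi$. The fibers of these maps belong to $\SA$. By (R1) and (R2), the basic sets on which all the $G_n$ are continuous form a dense family. So there is such a basic set $q\in M$ with $Z\in q$. The sets
\[
E_j=\{f^n(\varphi(Z'))\mid n\in\omega,\ Z'\in q,\ G_n(Z')=j\}\qquad(j\in\omega)
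\]
are analytic, and they are pairwise disjoint because $u=j$ on $E_j$. By the Lusin separation theorem there is a Borel map $u'$ with $u'=j$ on $E_j$ for every $j$. By elementarity we can take $u'\in\U$. Then $u'(x_n)=u(x_n)$ for all $n$.

If this sequence is not eventually constant, then $u'$ climbs at $x$, and so it does not precede $t$ at $x$. Thus infinitely many $x_n$ lie in the Borel set $\{u'\circ f>t\}\in M$, and hence all but finitely many do. This is (i).

\medskip\noindent\emph{The sequence $(t_n)$ grows fast.} For every $\psi:\omega\to\omega$ in $M$ we have
\begin{equation}\label{eqGrowth}
t_{n+1}>\psi(t_n)\qquad\text{for all large }n.
\end{equation}
This is a form of the link between infinite chromatic number and dominating sets used in \cite{TV}. To see it, choose in $M$ numbers $0=m_0<m_1<\cdots$ such that $m_{i+1}>\psi(k)$ whenever $k<m_i$. Let $e(y)$ be the index $i$ with $m_i\leq t(y)<m_{i+1}$. Then $e\in\U$ and $e(x_n)\to\infty$. By Lemma~\ref{lemOsc}, $e(x_{n+1})\geq e(x_n)+2$ for all large $n$, and \eqref{eqGrowth} follows. Taking $\psi(k)=k+1$, we see in particular that $t_n\geq n$ for all large $n$.

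\medskip\noindent\emph{The sequence $(t_n)$ bounds $Z$.} We claim that for all large $n$,
\begin{equation}\label{eqBound}
z_i\leq t_{n+2i+2}\qquad\text{for every }i\in\omega.
\end{equation}
For $Z'\in\infSub{\omega}$ let $T(Z')=\{t(f^n(\varphi(Z')))\mid n\in\omega\}$. By genericity, $Z$ belongs to a basic set $[s,Y]\in M$ that satisfies (R2) for the Borel sets $C_k=\{Z'\mid k\in T(Z')\}$. For a finite set $a$, let $T_a$ be the set of $k$ for which there are $m\in Y$ and $Z'\in[s,Y]$ with
\[
k\leq m,\qquad Z'\cap[0,m]=a\qquad\text{and}\qquad k\in T(Z').
\]
Then
\begin{equation}\label{eqRead}
T(Z)\cap[0,m]=T_a\cap[0,m]\qquad\text{whenever }m\in Y\text{ and }a=Z\cap[0,m].
\end{equation}
The inclusion from left to right holds by definition. Conversely, suppose that $m'$ and $Z'$ witness $k\in T_a$, where $k\leq m$. Choose $Z''\in[s,Y]$ whose intersection with $[0,\max(m,m')]$ is $a$. By (R2), $k\in T(Z')$ gives $k\in T(Z'')$, which gives $k\in T(Z)$.

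Let $\psi(k)$ be the largest of the numbers $\min(E\setminus[0,k])$, where $E$ ranges over $Y$ and over those sets $T_a$ with $a\subseteq[0,k]$ that have an element above $k$. Then $\psi\in M$. Take $n$ so large that \eqref{eqGrowth} holds for this $\psi$ from $n$ on, and that $t_n$ exceeds all earlier terms. Then $t_{n+1}$ is the least element of $T(Z)$ above $t_n$.

Suppose that $Z$ has no element strictly between $t_n$ and $t_{n+2}$. Let $m$ be the least element of $Y$ above $t_{n+1}$. Then $m\leq\psi(t_{n+1})<t_{n+2}$, so $a=Z\cap[0,m]$ is included in $[0,t_n]$. By \eqref{eqRead}, the least element of $T_a$ above $t_n$ is $t_{n+1}$. Hence $t_{n+1}\leq\psi(t_n)$, a contradiction. So $Z$ meets the open interval $(t_n,t_{n+2})$ for every large $n$. For such $n$ it has at least $i+1$ elements below $t_{n+2i+2}$, which proves \eqref{eqBound}.

\medskip\noindent\emph{Property (ii).} Let $u$, $G_n$ and $q$ be as in the proof of (i). For $A=\{a_0<a_1<\cdots\}$ in $\infSub{\omega}$, let $Q(A)$ be the set of $\{z'_0<z'_1<\cdots\}\in q$ with $z'_i\leq a_{2i+2}$ for all $i$. Put
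\[
b_0(A)=\sup\{G_n(Z')\mid n\leq a_0,\ Z'\in Q(A)\},
\]
with $\sup\emptyset=0$. Every $A$ has a neighborhood on which $b_0$ is bounded by a natural number. Otherwise there are $A^k\to A$, numbers $n_k\leq a_0$ and sets $Z^k\in Q(A^k)$ with $G_{n_k}(Z^k)\to\infty$. For each $i$, the $i$th elements of the sets $Z^k$ are bounded. So along a subsequence $n_k$ is constant and $Z^k$ converges to an element of the closed set $q$. This contradicts the continuity of the maps $G_n$ on $q$.

We can therefore partition $\infSub{\omega}$ into clopen sets on which $b_0$ is bounded, and obtain a continuous $b\geq b_0$. By elementarity we can take $b\in M$. For all large $n$ we have $n\leq t_n=\min\tau(x_n)$, and $Z\in Q(\tau(x_n))$ by \eqref{eqBound}. Hence
\[
u(x_n)=G_n(Z)\leq b_0(\tau(x_n))\leq b(\tau(x_n)).
\]
This is (ii), and Lemma~\ref{lemEmbed} now gives (\ref{loc2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDichotomy}]
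If $h$ is an embedding and $c$ is a Ramsey measurable map from $X$ to a finite set, then $c\circ h$ is constant on a cube, so $c$ is not a coloring.

Suppose there is no embedding. Then by Theorem~\ref{thmLocal} every Borel map from $\infSub{\omega}$ to $X$ sends some cube into a tame set. Applied to constant maps, this shows that the tame sets cover $X$. List them as $(B_\xi)_{\xi<2^{\aleph_0}}$, with Borel $3$-colorings $c_\xi$. Let $c(y)=c_\xi(y)$ for the least $\xi$ such that $y\in B_\xi$. Since the sets $B_\xi$ are invariant, $c$ is a $3$-coloring of $\G_f$.

Let $\varphi:\infSub{\omega}\to X$ be Borel, and let $p=[s,Y]$ be a basic set with $Y=\{m_0<m_1<\cdots\}$. The Borel map $Z\mapsto\varphi(s\cup\{m_i\mid i\in Z\})$ sends some cube into a tame set. So there is a least $\xi$ such that $p\cap\varphi^{-1}(B_\xi)$ is not Ramsey null. Being Borel, this set contains a basic set $q$. By hypothesis the set $\bigcup_{\eta<\xi}(p\cap\varphi^{-1}(B_\eta))$ is Ramsey null, so we can shrink $q$ to avoid it. Then $c\circ\varphi$ agrees on $q$ with the Borel map $c_\xi\circ\varphi$, and we can shrink $q$ once more to make it constant. By (R1) the fibers of $c\circ\varphi$ are completely Ramsey. Hence $c$ is Ramsey measurable.
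\end{proof}

\begin{proof}[Proof of Scholium~\ref{scholium}]
In (\ref{sch1}), every cube contains an edge $\{Y,f(Y)\}$ of $\G_f$. By the Galvin--Prikry theorem no cube is included in a tame set, so the identity map satisfies condition (\ref{loc3}) of Theorem~\ref{thmLocal}.

For (\ref{sch2}), the restriction of $\G_\SHIFT$ to $\vec P$ is generated by the restriction of $\SHIFT$. By \cite[Lemma 3]{Peq}, it receives a Borel homomorphism from $\G_\SHIFT$ exactly when the complement of $P$ is not a better-binary-relation. Now apply Theorems~\ref{thmLocal} and~\ref{thmDichotomy}.
\end{proof}

Theorem~\ref{thmDichotomy} extends at once to a graph generated by Borel functions $f_1,\dots,f_n$. Under the same hypothesis, either $\G_\SHIFT$ embeds into some $\G_{f_i}$, or the product of the $n$ colorings is a Ramsey measurable $3^n$-coloring.

Our dichotomy falls short of the strongest conceivable one in two respects: it uses a set-theoretic hypothesis, and its coloring comes from a well-ordering. The obstacle to a definable coloring is condition (ii) of Lemma~\ref{lemEmbed}. We verified it for the Borel image of a single generic set. It fails when $u$ grows along the orbit like a real that dominates everything definable from $M$ and the sequence $(t(x_n))_n$, and we do not know how to build an embedding from such an orbit. Recall that the $C$-sets form the least $\sigma$-algebra that contains the Borel sets and is closed under the Suslin operation. They are Ramsey measurable, so a positive answer to the following question would remove both shortcomings.

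\begin{question}
If $\G_\SHIFT$ does not embed into $\G_f$, must $\G_f$ have a $3$-coloring whose classes are $C$-sets?
\end{question}

\end{document}
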